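\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
{\Large\bfseries The Dual Amplituhedron and Complete Monotonicity at One Loop}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\rule{\linewidth}{1pt}

\bigskip
\centerline{\bf Abstract}\medskip
The canonical function of a convex polytope is the Laplace transform of the dual cone, and is therefore completely monotone (CM). We extend this theorem to loop level. For every number of particles, the one-loop MHV integrand of planar $\mathcal N=4$ SYM is the Laplace transform, with unit density, of an explicit polyhedral complex in Pl\"ucker space. The same construction applies to the region swept out by any one loop variable of the amplituhedron, at any helicity and loop order, for generic data with at least six particles. The canonical functions of all these regions have CM extensions to their convex hulls. We also show that, from five particles on, no positive measure on the Grassmannian itself can represent the MHV integrand.

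\section{Introduction}

Volume interpretations explain why canonical forms are positive. For a convex polytope the canonical function is the volume of the dual \cite{Hodges,ABL}. As stressed in refs.~\cite{HR,Raman}, this fixes the signs of all its derivatives: the function is completely monotone. A similar formula for the amplituhedron has been sought since its discovery \cite{AT,AHT}. The lecture notes \cite{Raman} state the theorem for polytopes and list its extension to loop amplituhedra as an open problem.

There has been progress on both the dual region and the measure. Mazzucchelli and Raman \cite{MR} found positive measures for several curved geometries in projective space and left the Grassmannian for future work; see also ref.~\cite{Mthesis}. For the one-loop MHV amplituhedron, the chiral pentagon expansion shows that the integrand is positive \cite{AHT}, and on codimension-two faces it triangulates a dual region \cite{HLTZ}. Mazzucchelli and Pratt \cite{MP} proved that this amplituhedron is the intersection of the Grassmannian with a polytope and proposed a dual region inside the Grassmannian. They asked for an integral representation \cite[Question 8.4]{MP}. Older polytope pictures concern the integrated amplitude \cite{MS}, splines for one-loop integrals with numerators \cite{Paulos}, and differential operators acting on polytope volumes \cite{ABCHT}. To our knowledge, no positive measure has been given for the integrand beyond the four-point box.

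Here we construct one. The dual of a region $\Delta$ consists of the supporting hyperplanes that touch $\overline\Delta$ at two negatively separated points. We prove three results.
\begin{enumerate}
\item For every one-loop fibre, this dual is polyhedral and its Laplace transform is the canonical function (Theorem~\ref{thm:fibre}). This holds even when the fibre has curved edges.
\item For the MHV integrand the representation holds for all $n\ge4$ and all positive external data, with cells labelled by pairs of crossing chords (Theorem~\ref{thm:mhv}). This answers the question of ref.~\cite{MP} for $k=m=2$.
\item For $n\ge5$, every positive measure representing the MHV integrand has a singular part, and has mass off the Grassmannian (Theorem~\ref{thm:rigid}).
\end{enumerate}
These results concern one loop variable at a time, with all other data fixed.

The paper is organized as follows. Section~\ref{sec:math} develops dual volumes for polytopes cut by a quadric. Section~\ref{sec:loop} proves the two representation theorems, and Section~\ref{sec:app} gives applications. The appendix contains one residue computation.

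\section{Dual volumes for polytopes cut by a quadric}\label{sec:math}

\subsection{Definition and basic properties}

Let $V$ be a real vector space of dimension $d\ge2$, with dual volume elements on $V$ and $V^*$. Let $\br{\cdot,\cdot}$ be a symmetric bilinear form on $V$, possibly degenerate, and put $q(Y)=\frac12\br{Y,Y}$. Let $C\subset V$ be a closed, pointed, full-dimensional polyhedral cone with dual $C^*$. A \emph{vertex} is a chosen generator of an extreme ray, and an \emph{edge} is a two-dimensional face. The face of $C^*$ dual to a face $\phi$ is $\phi^*=C^*\cap\phi^\perp$.

For a vertex $u$ and an edge $e$ with vertices $u,u'$, define
\begin{gather}
\Phi_C=\int_{C^*}e^{-W\cdot Y}d^dW,\qquad
\Phi_u=\int_{u^*}e^{-W\cdot Y}\delta(W\cdot u)\,d^dW,\\
\Phi_{uu'}=\int_{e^*}e^{-W\cdot Y}\delta(W\cdot u)\,\delta(W\cdot u')\,d^dW .
\end{gather}
The delta functions only fix the normalization of Lebesgue measure on the faces. With $D_e=\br{u,u'}^2-\br{u,u}\br{u',u'}$, put
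\begin{equation}
\Xi_e=\sqrt{D_e}\;\Phi_{uu'}\quad\text{if }D_e>0,\qquad \Xi_e=0\quad\text{otherwise}.
\end{equation}
The value of $\Xi_e$ is the same if $u,u'$ are replaced by any basis of the span of $e$.

\begin{definition}
A \emph{region} $M$ is a union of connected components of $C\cap\{q\ne0\}$. It is \emph{negative} if $q<0$ on it. It meets each edge $e$ in finitely many projective arcs, and $m_e(M)$ is the number of ends of these arcs at which $q=0$. We set
\begin{equation}\label{eq:Psi}
\Psi_{C,M}(Y)=\frac12\sum_e m_e(M)\,\Xi_e+\frac12\sum_{\text{vertices }u\in M}\sgn q(u)\,\br{u,Y}\,\Phi_u .
\end{equation}
\end{definition}

For $d=6$ the two sums consist of the usual scalar boxes and parity-odd pentagons \cite{ABCT}. The second sum has no evident sign. We write $C_\pm=C\cap\{\pm q>0\}$.

\begin{lemma}[Basic properties]\label{lem:basic}\leavevmode
\begin{enumerate}
\item \textbf{Residues:} $\Psi_{C,M}$ is rational and homogeneous of degree $2-d$. Its only possible poles are simple poles on the facet hyperplanes. For a facet $F=C\cap\{\ell=0\}$ with $\ell\in C^*$,
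\begin{equation}\label{eq:res}
(\ell\,\Psi_{C,M})\big|_{\ell=0}=\Psi_{F,M\cap F},
\end{equation}
where $F^*=C^*/\R\ell$ carries the quotient measure.
\item \textbf{Balance:} $\Psi_{C,C_+}-\Psi_{C,C_-}=q\,\Phi_C$.
\item \textbf{Excision:} If $N$ is a negative region and $C'$ is a full-dimensional polyhedral cone with $C\setminus N\subset C'\subset C$, then
\begin{equation}\label{eq:excision}
\Psi_{C,N}-\Psi_{C',N\cap C'}=q\,(\Phi_{C'}-\Phi_C).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Triangulate each dual face without adding rays. A simplicial cone with generators $\ell_1,\dots,\ell_s$ has Laplace transform $\mathrm{const}/(\ell_1\cdots\ell_s)$. A face $\phi^*$ contains $\ell$ exactly when $\phi\subset F$. In that case triangulate it by coning from $\ell$. The images of the simplicial cones then triangulate $\phi^*/\R\ell$, which is the face of $F^*$ dual to $\phi$. This gives eq.~\eqref{eq:res} term by term.

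(2) The divergence theorem on $C^*$ gives $Y\Phi_C=\sum_u u\,\Phi_u$, hence
\begin{equation}
2q\,\Phi_C=\sum_u\br{u,Y}\Phi_u .
\end{equation}
The vertices with $q(u)\neq0$ supply the vertex terms of $2\Psi_{C,C_+}-2\Psi_{C,C_-}$. If $q(u)=0$, the covector $\br{u,\cdot}$ is tangent to $u^*$. The divergence theorem on $u^*$ then gives
\begin{equation}
\br{u,Y}\Phi_u=\sum_{e=uu'}\br{u,u'}\Phi_{uu'}=\sum_{e=uu'}\sgn\br{u,u'}\;\Xi_e .
\end{equation}
When $\br{u,u'}\ne0$, its sign is that of $q$ on $e$ next to $u$. So these are the terms from arcs that end at $u$. Finally, a zero of $q$ inside an edge with $D_e>0$ is simple. It ends one positive and one negative arc, and these two terms cancel.

(3) Let $M$ be $C_+$ or $C_-\setminus N$. It is open in $C$ and contained in $C'$, so the two cones coincide near each point of $M$. They therefore have the same vertices and arcs in $M$, with the same dual faces. Hence $\Psi_{C,M}=\Psi_{C',M}$. Subtracting property (2) for $C'$ from property (2) for $C$ gives eq.~\eqref{eq:excision}.
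\end{proof}

\subsection{Canonical forms}

We use the recursive definition of ref.~\cite{ABL}, with multiplicities allowed as in ref.~\cite{DHS}. The canonical form of an oriented semialgebraic chain is a rational top form with at most simple poles. Its residue along each prime divisor is the canonical form of the part of the boundary in that divisor, and vanishes if that part is zero. For a point the canonical form is its multiplicity.

All chains below lie in linear spaces or in irreducible quadrics inside linear spaces. In positive dimension these varieties are normal and have no nonzero regular top forms. Canonical forms on them are therefore unique and additive.

We also use the reciprocity law for residues \cite{Kato}. Call a rational top form \emph{of $d\log$ type} if it is a linear combination of forms $d\log f_1\wedge\dots\wedge d\log f_s$. Such a form has simple poles, and its residues are again of $d\log$ type. Let $\eta$ be such a form on projective space and let $H$ be irreducible of codimension two. If the polar divisors $\Sigma\supset H$ are smooth at the generic point of $H$, then
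\begin{equation}\label{eq:recip}
\sum_{\Sigma\supset H}\Res_H\Res_\Sigma\eta=0 .
\end{equation}

\begin{proposition}\label{prop:canon}
For any $q\not\equiv0$ and any negative region $N$, the canonical form of $\mathbb P(N)$ is
\begin{equation}
\eta_N=\frac{\Psi_{C,N}(Y)}{-q(Y)}\,\br{Yd^{d-1}Y}.
\end{equation}
\end{proposition}

No transversality between $C$ and the quadric is assumed. This matters because null polygons give degenerate intersections.

\begin{proof}
First, $\eta_N$ is of $d\log$ type. After triangulation, each vertex term of $\Psi_{C,N}\,d^dY/q$ is a multiple of
\begin{equation}
\frac{\br{u,Y}\,d^dY}{q\,\ell_1\cdots\ell_{d-1}}\ \propto\ d\log q\wedge d\log\ell_1\wedge\dots\wedge d\log\ell_{d-1},
\end{equation}
where the $\ell_i$ are independent and vanish at $u$. An edge term has the same shape: take for $u$ a nonzero null vector in the span of $e$, and put $\ell_{d-1}=\br{u,\cdot}$. Dividing by powers of $\ell_1$ gives the projective forms. We now use induction on $d$.

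\emph{The case $d=2$.} By additivity we may take $N$ to be one arc. In the chart $Y=yu+u'$, with the first term omitted if $D_e\le0$,
\begin{equation}
2\eta_N=-m_e\sqrt{D_e}\,\frac{dy}{q}+\mathbf 1_{u\in N}\,d\log q+\mathbf 1_{u'\in N}\,d\log\frac{y^2}{q}.
\end{equation}
The form $-\sqrt{D_e}\,dy/q$ has residue $+1$ at the root $y_-$ where $q$ decreases and $-1$ at the root $y_+$ where it increases. The arc is $(y_-,y_+)$, $(y_-,\infty]$, $[0,y_+)$ or $[0,\infty]$, with $m_e=2,1,1,0$. In each case $\eta_N$ has residue $+1$ at the left end, $-1$ at the right end, and no other pole. This remains true at a double root, where $D_e=0$ and $d\log q$ has residue $2$.

Now let $d\ge3$. For each facet $F$ with $q|_F\not\equiv0$, the part of $\partial N$ in $F$ is $N\cap F$. By eq.~\eqref{eq:res} and induction, $\Res_F\eta_N$ is its canonical form.

\emph{Rank $q\le2$.} Up to a set of lower dimension, $N$ is a union of at most two polyhedral cones, bounded by facets of $C$ and factors of $q$. So it has a canonical form $f\,\br{Yd^{d-1}Y}$ \cite{ABL}. Consider $\Psi_{C,N}+qf$. Its residues cancel on facets with $q|_F\not\equiv0$. On a hyperplane where $q$ vanishes, $qf$ has no pole, and neither does $\Psi_{C,N}$ by eq.~\eqref{eq:res}. The sum has no poles and negative degree, so it is zero.

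\emph{Rank $q\ge3$.} The quadric $Q=\{q=0\}$ is irreducible and normal. Let $H$ be a prime divisor of $Q$. By eq.~\eqref{eq:recip},
\begin{equation}
\Res_H\Res_Q\eta_N=-\sum_F\Res_H\Res_F\eta_N ,
\end{equation}
summed over facets whose hyperplane contains $H$. The right side is the canonical form of the chain $-\sum_F\partial_H\partial_FN$. Since $\partial^2=0$, this chain equals $\partial_H\partial_QN$. Hence $\Res_Q\eta_N$ is the canonical form of $\partial_QN$.
\end{proof}

\section{Positivity properties of one-loop geometries}\label{sec:loop}

From now on $V=\Lambda^2\R^4$, with the form $\br{A\wedge B,A'\wedge B'}=\det(A,B,A',B')$ of signature $(3,3)$. We use it to identify $V^*$ with $V$ and to normalize volumes. The set $G=\{Y\ne0\mid q(Y)=0\}$ consists of the lines $Y=A\wedge B$ and is the cone over $\mathrm{Gr}(2,4)$. The loop measure is the residue of $\br{Yd^5Y}/q$ on $q=0$. The \emph{canonical function} is the canonical form divided by this measure.

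On a subspace where the bilinear form is nondegenerate, $d\sigma$ denotes the induced volume. A basis spans a parallelepiped of volume $|\det\mathrm{Gram}|^{1/2}$. If an edge has $D_e>0$, its span has a null basis $v,v'$. Write $W=W_0+\alpha v+\beta v'$ with $W_0\perp v,v'$. Then $d^6W=|\br{v,v'}|\,d\sigma\,d\alpha\,d\beta$, and so
\begin{equation}\label{eq:Xi}
\Xi_e=\int_{e^*}e^{-\br{W,Y}}\,d\sigma(W).
\end{equation}

\begin{definition}[Dual geometry]
For an open cone $\Delta\subset G$, let $P=\conv\overline\Delta$ and $K=P^*$. The \emph{dual} of $\Delta$ is
\begin{equation}\label{eq:dual}
\D=\big\{W\in K\ \big|\ \br{W,v}=\br{W,v'}=0\text{ for some }v,v'\in\overline\Delta\text{ with }\br{v,v'}<0\big\}.
\end{equation}
\end{definition}

We always have $\Delta\subset\inte P$. Indeed, suppose $W\in K$ vanishes at $A\wedge B\in\Delta$. Then $\br{W,(A+sA')\wedge(B+tB')}=\alpha s+\beta t+\gamma st$ is non-negative near $s=t=0$. So $\gamma=\br{W,A'\wedge B'}=0$ for all $A',B'$, and $W=0$. Laplace transforms of polyhedral cones in $K$ therefore converge on $\Delta$.

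\subsection{One-loop fibres}

\begin{definition}[One-loop fibre]
Let $X_1,\dots,X_r\in G$ span $V$ and satisfy $\br{X_a,X_b}\ge0$. A \emph{one-loop fibre} is a nonempty union $\Delta$ of connected components of
\begin{equation}
\{Y\in G\mid \br{X_a,Y}>0\text{ for all }a\}.
\end{equation}
\end{definition}

This covers the $L$-loop N$^k$MHV amplituhedron in its sign-flip description \cite{ATT}. Fix the momentum twistors $Z_i$, with $Z_{n+1}=(-1)^{k-1}Z_1$, and fix $L-1$ of the loop lines. Take for the $X_a$ these loop lines and the $Z_i\wedge Z_{i+1}$. Their mutual brackets are non-negative by the defining inequalities, and they span $V$ for generic data with $n\ge6$.

The last loop line must satisfy $\br{X_a,Y}>0$ and a sign-flip condition. That condition fixes the winding of the polygon $Z$ around $Y$, which is locally constant. The allowed region is thus a one-loop fibre. For $L=1$ these are the regions studied by Ferro, Glew, {\L}ukowski and Stalknecht \cite{FGLS}.

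\begin{tcolorbox}[colback=blue!5!white,colframe=blue!60!black,title=Canonical functions of one-loop fibres are dual volumes]
\begin{theorem}\label{thm:fibre}
Every one-loop fibre $\Delta$ has a canonical function $\Omega_\Delta$. Its dual $\D$ is a finite union of polyhedral cones of dimension at most four, and
\begin{equation}\label{eq:main}
\Omega_\Delta(Y)=\int_{\D}e^{-\br{W,Y}}\,d\sigma(W),\qquad Y\in\Delta,
\end{equation}
where the integral runs over the four-dimensional cones. The right side is a rational function that is completely monotone on $\inte P$.
\end{theorem}
\end{tcolorbox}

The idea is to use excision to remove all the pentagon terms from eq.~\eqref{eq:Psi}. Step 2 adapts a fact from reverse convex programming: the convex hull of a polytope minus an open convex set is a polytope \cite{HJ}. Our removed set need not be convex, and a signature argument takes the place of convexity.

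\begin{proof}
\emph{Step 1: $\Delta$ bounds a negative region.} The cone $C=\{Y\mid\br{X_a,Y}\ge0\ \forall a\}$ is pointed and contains each $X_a$. The vector $X_*=\sum_aX_a$ pairs positively with every nonzero element of $C$. Hence $X_*\in\inte C$ and $q(X_*)>0$. For $Y\in C$, the function $q(Y+tX_*)$ increases strictly on $t\ge0$.

If $q(Y)\le0$, let $\pi(Y)$ be the unique point of this ray with $q=0$. The map $\pi$ is continuous and sends $C_-$ into $G\cap\inte C$. Therefore
\begin{equation}
N=\{Y\in C_-\mid\pi(Y)\in\Delta\}
\end{equation}
is open and closed in $C_-$, so it is a negative region. If $Y_j\in N$ tend to a null vector $Y$, then $\pi(Y_j)\to Y$. Conversely, each $Y\in\Delta$ is a limit of points $Y-tX_*\in N$. Thus
\begin{equation}\label{eq:closure}
\overline N=N\cup\overline\Delta .
\end{equation}
So $\Delta$ is the part of $\partial N$ on the quadric. With the induced orientation, Proposition~\ref{prop:canon} gives $\Omega_\Delta=\Psi_{C,N}|_G$.

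\emph{Step 2: $C'=\conv(C\setminus N)$ is polyhedral.} The set $C\setminus N$ is a cone over a compact base and contains a neighbourhood of $X_*$. So $C'$ is closed and full-dimensional, and it is generated by its extreme rays, which lie in $C\setminus N$. Let $Y$ span one of them, and let $E$ be the span of the face of $C$ that has $Y$ in its relative interior. We show that each face yields at most two such rays.

This is clear if $\dim E=1$, so let $\dim E\ge2$. Then $q(Y)=0$, since otherwise a neighbourhood of $Y$ in $E$ would lie in $C\setminus N$. Let $U\in E\cap Y^\perp$ be independent of $Y$. We have $q(Y\pm\epsilon U)=\epsilon^2q(U)$. If $q(U)\ge0$, both points lie in $C\setminus N$ for small $\epsilon$, and $Y$ is not extreme. Hence $q(U)<0$.

If $E\subset Y^\perp$, it follows that $\R Y$ is the only null line in $E$. Otherwise $E$ is a hyperbolic plane plus a negative definite space, of signature $(1,\dim E-1)$. For $\dim E=2$ there are two null lines. For $\dim E\ge3$ the space $E^\perp$ has signature $(2,1)$ or $(2,0)$, so its Gram determinant is negative or positive respectively. But $E^\perp$ has a basis among the $X_a$, with Gram determinant
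\begin{equation}
2\br{X_a,X_b}\br{X_b,X_c}\br{X_a,X_c}\ge0\qquad\text{or}\qquad-\br{X_a,X_b}^2\le0
\end{equation}
respectively. So this last case does not occur.

\emph{Step 3: the pentagons disappear.} No vertex of $C'$ lies in $N$. An edge of $C'$ that meets $N$ therefore meets it in the arc between two distinct zeros of $q$, and has $m_e=2$. On $q=0$, eqs.~\eqref{eq:excision} and \eqref{eq:Xi} give
\begin{equation}\label{eq:edges}
\Omega_\Delta=\Psi_{C',N\cap C'}=\sum_{e\cap N\neq\emptyset}\ \int_{e^*}e^{-\br{W,Y}}d\sigma ,
\end{equation}
where $e$ runs over edges of $C'$.

\emph{Step 4: the domain is $\D$.} We have $P\subset C'$, and we claim that $C'\cap N\subset P$. Write $y\in C'\cap N$ as a convex combination $\sum c_iY_i$ with $Y_i\in C\setminus N$. Let $v_i=y+s_i(Y_i-y)$, with $s_i>0$, be the first point outside $N$ on the segment from $y$ to $Y_i$. By eq.~\eqref{eq:closure}, $v_i\in\overline\Delta$. Since $\sum(c_i/s_i)(v_i-y)=0$, the point $y$ is a convex combination of the $v_i$. This proves the claim.

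If $W\in C'^*$ vanishes at such a $y$, it vanishes at all the $v_i$. Two of them have negative bracket because $q(y)<0$. So $W\in\D$.

Conversely, let $W,v,v'$ be as in eq.~\eqref{eq:dual}, and put $y=v+v'\in C'$. If $v,v'\in\Delta$, the connected ray $v+sv'$, $s>0$, lies in $C_-$, and its image under $\pi$ tends to $v$ as $s\to0$. So $y\in N$. This extends to $v,v'\in\overline\Delta$ because $N$ is closed in $C_-$. By the claim, $W$ is non-negative on a neighbourhood of $y$ in $C'$. Since $\br{W,y}=0$, convexity gives $W\in C'^*$.

Thus $\D$ is the union of the cones $\phi^*$ over the faces $\phi$ of $C'$ that meet $N$. None of these faces is a vertex, so the cones have dimension at most four. The four-dimensional ones are those in eq.~\eqref{eq:edges}. Complete monotonicity follows by differentiating under the integral, since $\D\subset P^*$.
\end{proof}

\subsection{The dual of the one-loop MHV amplituhedron}

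Let $n\ge4$ and let $Z_1,\dots,Z_n\in\R^4$ satisfy $\br{abcd}>0$ for $a<b<c<d$. Put $Z_{a+n}=-Z_a$. The \emph{chords} are the vectors $Z_{ab}=Z_a\wedge Z_b$ with $a<b<a+n$. The \emph{sides} are $X_i=Z_{i,i+1}$, and the other chords are \emph{diagonals}. The bracket of two chords is zero if they share an endpoint, negative if they cross in the $n$-gon, and positive otherwise. We write $p_{ab}=\br{Y,Z_{ab}}$ and $\ell_i=p_{i,i+1}$.

The one-loop MHV integrand at $Y=A\wedge B$ is
\begin{equation}\label{eq:kermit}
\Omega_n=\sum_{2\le i<j\le n-1}
\frac{\big(\br{A\,1\,i\,i{+}1}\br{B\,1\,j\,j{+}1}-\br{B\,1\,i\,i{+}1}\br{A\,1\,j\,j{+}1}\big)^2}
{p_{1i}\,\ell_i\,p_{1,i+1}\;p_{1j}\,\ell_j\,p_{1,j+1}} .
\end{equation}
We use two standard facts about it \cite{ABCCT,AT2,RST}. It is invariant under $Z_a\mapsto Z_{a+1}$, and its only poles on $\mathrm{Gr}(2,4)$ are simple poles at $\ell_i=0$.

Let $P$ be the cone generated by the chords, which is the cone over the exterior cyclic polytope of ref.~\cite{MP}. It is pointed: for $n=4$ the chords form a basis, and for $n\ge5$ the vector $\sum X_i$ pairs positively with each of them. The dual $K=P^*$ contains the sides. The amplituhedron is the projectivization of $G\cap P$ \cite{MP}, and we put
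\begin{equation}
\Delta_n=\{Y\in G\cap P\mid \ell_i(Y)>0\text{ for all }i\}.
\end{equation}
This set contains the image of $\mathrm{Gr}_{>0}(2,n)$, so its closure contains every chord and $P=\conv\overline\Delta_n$. Expanding $v,v'$ in chords in eq.~\eqref{eq:dual} shows that $\D$ is the union of the cones
\begin{equation}
R_{abcd}=\{W\in K\mid\br{W,Z_{ac}}=\br{W,Z_{bd}}=0\},\qquad 1\le a<b<c<d\le n .
\end{equation}

\begin{tcolorbox}[colback=blue!5!white,colframe=blue!60!black,title=The one-loop MHV integrand is a dual volume]
\begin{theorem}\label{thm:mhv}
For every $n\ge4$, every positive $Z$ and every $Y\in\Delta_n$,
\begin{equation}\label{eq:mhv}
\Omega_n(Y)=\sum_{a<b<c<d}\ \int_{R_{abcd}}e^{-\br{W,Y}}\,d\sigma(W).
\end{equation}
Cones of dimension less than four contribute zero.
\end{theorem}
\end{tcolorbox}

We prove this directly from eq.~\eqref{eq:kermit}. The proof does not use Proposition~\ref{prop:canon}, and it includes the cases in which the sides do not span $V$. It rests on the following convexity statement, closely related to the results of ref.~\cite{MP}.

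\begin{lemma}\label{lem:interior}
$\Delta_n=G\cap\inte P$.
\end{lemma}

\begin{proof}
Each $\ell_i$ is positive on $\inte P$. For the converse, let $Y=A\wedge B\in\Delta_n$ and let $W\in K$ satisfy $\br{W,Y}=0$. We must show that $W=0$.

Project $\R^4$ along $A$ and $B$ to a plane. Since all $\ell_i>0$, the path through $Z_1,\dots,Z_{n+1}=-Z_1$ turns positively around the origin, by less than $\pi$ on each side. The total angle is an odd multiple of $\pi$. If it were $\pi$, every chord would pair positively with $Y$, giving $\br{Y,Y}>0$. So it is at least $3\pi$.

We can therefore choose successive points $T_1,T_2,T_3$, interior to three different sides, whose angles differ by $\pi$. Rescale them positively so that $T_1+T_2$ and $T_2+T_3$ project to zero. Then
\begin{equation}
(T_1+T_2)\wedge(T_2+T_3)=T_1\wedge T_2+T_1\wedge T_3+T_2\wedge T_3
\end{equation}
is a multiple of $Y$. It is also a positive combination of all chords joining endpoints of two different ones of the three sides. So $W$ vanishes on each of these chords.

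The planes spanned by the three sides are thus pairwise orthogonal for the skew form $\br{W,\cdot\wedge\cdot}$. As $n\ge4$, two of the sides are disjoint and together span $\R^4$. The third, say side $i$, then lies in the kernel of the skew form. Hence $W=cX_i$, and $0=\br{W,Y}=c\,\ell_i(Y)$ gives $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhv}]
Put $S_\pm=\Psi_{P,P_\pm}$. All vertices of $P$ are chords, so they are null and there are no vertex terms. Thus $S_-$ is the sum of $\Xi_e$ over edges joining crossing chords. A cone $R_{abcd}$ is four-dimensional exactly when $Z_{ac}$ and $Z_{bd}$ lie on an edge. They are then its vertices, since their span has only two null lines. So $S_-$ is the right side of eq.~\eqref{eq:mhv}. By the balance property,
\begin{equation}\label{eq:balance}
S_+=S_-\qquad\text{on the complex quadric }q=0 .
\end{equation}

The possible poles of this function lie on the facet hyperplanes of $P$. These cut out distinct reduced prime divisors of $\mathrm{Gr}(2,4)$, because a hyperplane section of the quadric has rank at least four.

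Let $F$ be a facet that is not of the form $\ell_i=0$. Then all $\ell_i$ are positive on its relative interior. By Lemma~\ref{lem:interior}, $q$ has no zero there, so $q$ does not change sign on $F$. One of $P_\pm\cap F$ is therefore empty. By eq.~\eqref{eq:res} one of $S_\pm$ has no pole on $F$, and by eq.~\eqref{eq:balance} $S_-$ is regular along this divisor of $\mathrm{Gr}(2,4)$.

Appendix~\ref{app:cut} shows that $S_-$ and $\Omega_n$ have the same residue at $\ell_1=0$. By cyclic symmetry this holds at every $\ell_i=0$. So $S_--\Omega_n$ is a section of $\mathcal O(-4)$ on $\mathrm{Gr}(2,4)$ without poles, and it vanishes.
\end{proof}

\paragraph{Examples.}
\begin{enumerate}
\item For $n=4$, the dual is the cone on $X_1,\dots,X_4$, and eq.~\eqref{eq:mhv} gives the box $\br{1234}^2/(\ell_1\ell_2\ell_3\ell_4)$.
\item For $n=5$, rescale the $Z_a$ so that all five ordered brackets equal $1$. The vector $W_0=Z_{12}+Z_{14}+Z_{34}$ pairs to $1$ with each side and to $0$ with each diagonal. The dual consists of the five cones on $W_0,X_{i-1},X_i,X_{i+1}$. With $\ell_0=\br{W_0,Y}$,
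\begin{equation}
\Omega_5=\frac1{\ell_0}\sum_{i=1}^5\frac1{\ell_{i}\,\ell_{i+1}\,\ell_{i+2}},\qquad \ell_6=\ell_1,\quad\ell_7=\ell_2 .
\end{equation}
The Pl\"ucker relation reads $\sum_{i=1}^5\ell_i\ell_{i+1}=\ell_0\,(\ell_1+\dots+\ell_5-\ell_0)$. So the pole at $\ell_0=0$ cancels on the Grassmannian, although all five terms are positive on $\Delta_5$.
\end{enumerate}

\section{Applications of the dual volume representation}\label{sec:app}

\subsection{Positivity bounds}

Let $\Omega$ be as in Theorem~\ref{thm:fibre} or \ref{thm:mhv}, and assume it is not identically zero. The radial integral gives $\Omega(Y)=\int\br{W,Y}^{-4}d\nu(W)$, with $\nu$ a finite positive measure on a compact three-dimensional complex. Hence $\Omega>0$ on $\Delta$. The following properties involve only its values on the Grassmannian.
\begin{enumerate}
\item \textbf{Complete monotonicity in each twistor:} If $A\wedge B\in\Delta$ and all $A\wedge B_a\in\overline\Delta$, differentiation under the integral gives
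\begin{equation}
(-1)^s\,(B_1\cdot\partial_B)\cdots(B_s\cdot\partial_B)\,\Omega(A\wedge B)\ge0 .
\end{equation}
\item \textbf{Generalized Stieltjes property:} Under the same assumptions, the substitution $t=\br{W,A\wedge B_1}/\br{W,A\wedge B}$ gives
\begin{equation}
\Omega\big(A\wedge(B+zB_1)\big)=\int_0^\infty\frac{d\rho(t)}{(1+tz)^4},\qquad\rho\ge0 .
\end{equation}
\item \textbf{Concavity:} If $Y_1,\dots,Y_s$ and their sum lie in $\Delta$, the reverse Minkowski inequality gives
\begin{equation}
\Omega(Y_1+\dots+Y_s)^{-1/4}\ge\Omega(Y_1)^{-1/4}+\dots+\Omega(Y_s)^{-1/4}.
\end{equation}
\end{enumerate}

\subsection{A positive box expansion}

Equation~\eqref{eq:mhv} can be written without computing the faces of $K$. For a diagonal $v=Z_{ij}$ and $x\in\R^4$, define
\begin{gather}
W_v(x)=x_1X_{i-1}+x_2X_i+x_3X_{j-1}+x_4X_j,\qquad
c_v=\br{i{-}1\,i\,i{+}1\,j}\br{i\,j{-}1\,j\,j{+}1},\\
\tau_v(x)=\min_{v'\text{ crossing }v}\frac{\br{W_v(x),v'}}{|\br{v,v'}|}.
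\end{gather}
The brackets of $W=W_v(x)+tv$ with the chords $Z_{i+1,j}$, $Z_{i-1,j}$, $Z_{i,j+1}$, $Z_{i,j-1}$ are positive multiples of $x_1,\dots,x_4$. So $(x,t)$ are coordinates on $v^\perp$, and $x\ge0$ on $K\cap v^\perp$.

For $x\ge0$ and $t\ge0$, only chords crossing $v$ can pair negatively with $W$. The union of the cones $R_{abcd}$ that involve $v$ is therefore the graph $t=\tau_v(x)$ over $x\ge0$. Adding multiples of $v$ does not change brackets in $v^\perp$. The Gram determinant of the four sides is $c_v^2$, by the three-term Pl\"ucker relation. Hence $d\sigma=c_v\,d^4x$ on this graph. Each $R_{abcd}$ involves two diagonals, so
\begin{equation}\label{eq:boxes}
\Omega_n=\frac12\sum_{\text{diagonals }v=Z_{ij}}c_v\int_{\R^4_+}d^4x\;
e^{-x_1\ell_{i-1}-x_2\ell_i-x_3\ell_{j-1}-x_4\ell_j-\tau_v(x)\,p_{ij}} .
\end{equation}
Setting $\tau_v=0$ gives the usual sum of scalar boxes, whose cones are the tetrahedra of Mason and Skinner \cite{MS}. The parity-odd part of the integrand is obtained by moving each tetrahedron along the null direction $v$.

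\subsection{Constraints on the measure}

The representing measure is not unique, as eq.~\eqref{eq:balance} shows. Its behaviour on the boundary of $K$ is nevertheless constrained.

\begin{theorem}\label{thm:rigid}
Let $n\ge5$, and let $\mu$ be a positive Borel measure on $V$ with $\int e^{-\br{W,Y}}d\mu=\Omega_n(Y)$ on $\Delta_n$. For each diagonal $v$, the image of $\mu|_{K\cap v^\perp}$ under $W\mapsto x$ is $c_v\,d^4x$ on $\R^4_+$. In particular, $\mu$ has no density on $V$ and is not supported on $q=0$.
\end{theorem}

\begin{proof}
For $Y\in\Delta_n$ we have $\Omega_n(tY)\to0$ as $t\to\infty$, so $\mu\{\br{W,Y}\le0\}=0$. A countable dense set of $Y$ shows that $\mu$ is carried by $K$. For $v=Z_{ij}$, $y_a>0$ and $T\ge1$, put
\begin{equation}
Y_T=T\Big(Z_i+\frac{y_1Z_{i+1}+y_2Z_{i-1}}T\Big)\wedge\Big(Z_j+\frac{y_3Z_{j+1}+y_4Z_{j-1}}T\Big)=Tv+Y'+\frac{Y''}T .
\end{equation}
Both $Y'$ and $Y''$ lie in $P$. If $W\in K$ vanishes at $v+Y'$, then $W\in v^\perp$ and $x=0$, so $W=tv$. For $n\ge5$ the diagonal $v$ has brackets of both signs with chords, so $t=0$. Thus $v+Y'\in\inte P$, and $Y_T\in\Delta_n$.

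Choose $Y_0\in\Delta_n$ so small that $v+Y'-Y_0\in P$. On $K$, the integrable function $e^{-\br{W,Y_0}}$ dominates $e^{-\br{W,Y_T}}$. Hence
\begin{equation}
\lim_{T\to\infty}\Omega_n(Y_T)=\int_{K\cap v^\perp}e^{-\br{W,Y'}}\,d\mu .
\end{equation}
As the $y_a$ vary, the right side gives the Laplace transform of the image measure on the whole positive orthant. The left side does not depend on $\mu$. By uniqueness of Laplace transforms, the image is the same as for the measure in eq.~\eqref{eq:mhv}. For that measure only the cones involving $v$ give mass to $v^\perp$, and the image is $c_v\,d^4x$.

Finally, for $x>0$ we have $q(W)\ge x_2x_4\br{X_i,X_j}>0$. So $\mu$ gives positive mass to the part of the hyperplane $v^\perp$ where $q>0$.
\end{proof}

The dual region proposed in ref.~\cite{MP} lies in the Grassmannian. For $n\ge5$ it therefore carries no positive measure that reproduces $\Omega_n$ with the kernel $e^{-\br{W,Y}}$ or $\br{W,Y}^{-4}$.

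\section{Summary and Outlook}

\subsection{Summary}
The dual volume formula for convex polytopes extends to the one-loop MHV amplituhedron at all multiplicities and to every one-loop fibre. The dual is a complex of projective dimension three in the boundary of the convex dual. In contrast to the curved examples of refs.~\cite{Raman,MR}, its density is constant. The general proof rests on two facts: parts of a negative region can be cut away without changing the form on the quadric, and mutual positivity keeps the resulting cone polyhedral.

\subsection{Outlook}
We have not shown joint complete monotonicity in several loop variables or in the external data. In the chamber decomposition proposed in ref.~\cite{FGLS}, Theorem~\ref{thm:fibre} controls the loop factor of each chamber but says nothing about the sign of its tree factor. Complete monotonicity of integrated amplitudes in the cross ratios \cite{HR} also remains open, since the dual $\D$ moves with the kinematics.

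\appendix
\section{The single cut}\label{app:cut}

We compare the residues of $\Omega_n$ and $S_-$ at $\ell_1=0$. Choose a plane $E$ complementary to $Z_1,Z_2$, with area form $[\xi\,\xi']=\br{12\,\xi\,\xi'}$. Let $\zeta_j$ be the component of $Z_j$ in $E$, so that $[\zeta_j\zeta_k]>0$ for $3\le j<k\le n$.

It suffices to work on a Zariski dense subset of the cut. Take $A=aZ_1+bZ_2$ with $a,b>0$, and let $B$ be a generic positive combination of $Z_2,\dots,Z_n$, with component $\xi$ in $E$. Then $Y=yZ_{12}+A\wedge\xi$ for some $y$. With $h_j=[\zeta_j\,\xi]$ we have
\begin{equation}
p_{1j}=-b\,h_j,\qquad p_{2j}=a\,h_j,\qquad h_3>0>h_n .
\end{equation}
Only the terms $i=2$ of eq.~\eqref{eq:kermit} have a pole at $\ell_1=0$. Their numerators become $b^2h_3^2[\zeta_j\zeta_{j+1}]^2$, so
\begin{equation}\label{eq:cut}
(\ell_1\Omega_n)\big|_{\ell_1=0}=-\frac1{ab}\sum_{j=3}^{n-1}\frac{[\zeta_j\zeta_{j+1}]^2}{h_j\,h_{j+1}\,\ell_j}.
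\end{equation}

The facet $F=P\cap\{\ell_1=0\}$ is generated by the chords with an endpoint $1$ or $2$, and $Y$ lies in its relative interior. On $V/\R X_1$ use the coordinates
\begin{equation}
w=\br{W,Z_{12}},\qquad\rho=\br{W,Z_1\wedge\cdot}\in E^*,\qquad\rho'=\br{W,Z_2\wedge\cdot}\in E^* .
\end{equation}
The quotient measure is $dw\,d^2\rho\,d^2\rho'$, and $\br{W,Y}=wy+(a\rho+b\rho')\cdot\xi$.

The slice $w=1$ of $F^*$ is a product of two unbounded polygons. The first is cut out by $\br{W,Z_{1j}}\ge0$ and the second by $\br{W,Z_{2j}}\ge0$, for $3\le j\le n$. In both, side $j$ has inner normal $\zeta_j$. For $3\le l\le n-1$, let $(1,\rho_l,\rho'_l)$ be the coordinates of $X_l/[\zeta_l\zeta_{l+1}]$. Then $\rho_l$ and $\rho'_l$ are the corners where sides $l$ and $l+1$ meet. Side $j$ runs from corner $j$ to corner $j-1$ in the direction $[\zeta_j\,\cdot\,]$, with corners $2$ and $n$ at infinity.

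Put $\epsilon_l=e^{-wa\rho_l\cdot\xi}$ and $\epsilon'_l=e^{-wb\rho'_l\cdot\xi}$, with $\epsilon_2=\epsilon'_n=0$. The crossing pairs in $F$ are $Z_{1j},Z_{2k}$ with $3\le j<k\le n$, and for them $\sqrt{D_e}=[\zeta_j\zeta_k]$. Integrating along side $j$ of the first polygon and side $k$ of the second, eq.~\eqref{eq:res} gives
\begin{equation}
(\ell_1S_-)\big|_{\ell_1=0}=\int_0^\infty dw\,e^{-wy}\sum_{3\le j<k\le n}[\zeta_j\zeta_k]\,
\frac{\epsilon_j-\epsilon_{j-1}}{a\,h_j}\;\frac{\epsilon'_k-\epsilon'_{k-1}}{b\,h_k}.
\end{equation}
The Schouten identity gives
\begin{equation}
\frac{[\zeta_j\zeta_k]}{h_jh_k}=\sum_{l=j}^{k-1}\frac{[\zeta_l\zeta_{l+1}]}{h_lh_{l+1}} .
\end{equation}
For fixed $l$, the sums over $j\le l$ and $k>l$ telescope to $\epsilon_l$ and $-\epsilon'_l$. Finally, $e^{-wy}\epsilon_l\epsilon'_l=e^{-w\ell_l/[\zeta_l\zeta_{l+1}]}$, whose integral over $w$ is $[\zeta_l\zeta_{l+1}]/\ell_l$. The result is eq.~\eqref{eq:cut}.

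\end{document}
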